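\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\bl}{\hfill\rule{2mm}{2mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\noindent}
\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]

\begin{document}

\title{Sharp $L^p$-entropy inequalities on manifolds\\ without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013, Ceccon and Montenegro proved that the $L^p$-entropy inequality holds with the Euclidean best constant on every compact Riemannian manifold $(M,g)$ of dimension $n$, for $1<p\le 2$ and $p<n$. That is, for some ${\cal B}$,
\[
\int_M |u|^p\log|u|^p\,dv_g\le \frac np\log\left({\cal A}_0(p)\int_M|\nabla_g u|^p\,dv_g+{\cal B}\right)
\]
whenever $u\in H^{1,p}(M)$ and $\|u\|_{L^p(M)}=1$. We deduce their theorem from the Euclidean inequality by two partitions of unity. One is fixed. The other is given by an explicit formula and is centered at a median of $|u|^p$. The argument is elementary and covers all $1\le p\le2$ and $n\ge2$.
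\end{abstract}

\section{Introduction}

\n 1.1. {\bf Overview.} Since the work of Gross \cite{Gr}, logarithmic Sobolev inequalities have been a basic means of measuring the smoothing effect of diffusions. Their scale invariant form is the Euclidean $L^p$-entropy inequality: for $n\ge2$, $p\ge1$ and every $w\in W^{1,p}(\R^n)$ with $\int_{\R^n}|w|^p\,dy=1$,
\begin{equation}\label{euc}
\int_{\R^n}|w|^p\log|w|^p\,dy\le\frac np\log\left({\cal A}_0(p)\int_{\R^n}|\nabla w|^p\,dy\right).
\end{equation}
Here $0\log0=0$, and ${\cal A}_0(p)\in(0,\infty)$ is the least constant for which (\ref{euc}) is true. The sharp inequality goes back to Weissler \cite{W} for $p=2$, to Ledoux \cite{Le} for $p=1$, and to Del Pino and Dolbeault \cite{DPDo} and Gentil \cite{G} for general $p>1$, in which case
\[
{\cal A}_0(p)=\frac pn\left(\frac{p-1}{e}\right)^{p-1}\pi^{-\frac p2}\left(\frac{\Gamma(\frac n2+1)}{\Gamma(\frac{n(p-1)}{p}+1)}\right)^{\frac pn}.
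\]
Inequality (\ref{euc}) is the only result from this literature that our proof uses. Neither the value of ${\cal A}_0(p)$ nor the extremal functions will be needed.

\bigskip

\n 1.2. {\bf Riemannian setting.} Throughout, $(M,g)$ is a smooth compact Riemannian manifold without boundary, of dimension $n\ge2$, and $H^{1,p}(M)$ is the completion of $C^\infty(M)$ in the usual Sobolev norm. We say that $L({\cal A},{\cal B})$ holds if
\begin{equation}
\int_M|u|^p\log|u|^p\,dv_g\le\frac np\log\left({\cal A}\int_M|\nabla_gu|^p\,dv_g+{\cal B}\right)\tag{$L({\cal A},{\cal B})$}
\end{equation}
for all $u\in H^{1,p}(M)$ with $\int_M|u|^p\,dv_g=1$. The {\bf first best constant} is
\[
{\cal A}_0(p,g):=\inf\{{\cal A}\in\R:\ L({\cal A},{\cal B})\mbox{ holds for some }{\cal B}\in\R\}.
\]
The problem is to compute this infimum and to decide whether it is attained.

For the Sobolev inequality, attainment was conjectured by Aubin and proved through blow-up analysis by Hebey and Vaugon \cite{HV}, Druet \cite{Dr}, and Aubin and Li \cite{AL}. For the entropy inequality, Brouttelande \cite{Bro} considered $p=2$, and Ceccon and Montenegro \cite{CM} solved the problem for $1<p\le2$, $p<n$. Their proof starts from sharp Riemannian Gagliardo--Nirenberg inequalities and bounds the second constants as the exponents merge. This requires minimizers, regularity theory for the $p$-Laplacian, a concentration lemma and pointwise decay estimates.

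Shorter routes exist at the endpoints, each through another sharp theorem. For $p=1$, Ceccon and Cioletti \cite{CC} start from the sharp Riemannian $L^1$-Sobolev inequality. For $p=2$, one can combine Nash's embedding theorem with Brendle's logarithmic Sobolev inequality for submanifolds \cite{Br}. One may also think of rearrangement, as Morpurgo, Nardulli and Qin \cite{MNQ} do for Sobolev inequalities. That method needs a sharp lower bound for the isoperimetric profile at small volumes, which is itself obtained there by blow-up.

\bigskip

\n 1.3. {\bf Main theorem and proof program.} We prove the following statement, which contains the main theorem of \cite{CM}.

\begin{teor}\label{MT}
Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $n\ge2$, and let $1\le p\le2$. Then:
\begin{itemize}
\item[(a)] ${\cal A}_0(p,g)={\cal A}_0(p)$;
\item[(b)] $L({\cal A}_0(p,g),{\cal B})$ holds for some ${\cal B}\in\R$.
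\end{itemize}
\end{teor}

It is convenient to remove the normalization. For a Lipschitz function $u\not\equiv0$ on $M$, put
\[
\rho_u=\frac{|u|^p}{\int_M|u|^p\,dv_g},\qquad
N(u)=\left(\int_M|u|^p\,dv_g\right)\exp\left(\frac pn\int_M\rho_u\log\rho_u\,dv_g\right),
\]
and let $N(0)=0$. Then $N(tu)=|t|^pN(u)$, and on Lipschitz functions $L({\cal A},{\cal B})$ reads
\[
N(u)\le{\cal A}\int_M|\nabla_gu|^p\,dv_g+{\cal B}\int_M|u|^p\,dv_g .
\]
The proof has three ingredients.
\begin{itemize}
\item[($\alpha.1$)] Near any point $a$, the Euclidean inequality holds on $M$ with a weight $1+O(d_g(\cdot,a)^2)$ on $|\nabla_g u|^p$.
\item[($\alpha.2$)] Cutting $u$ into pieces $\eta_iu$, with $\sum\eta_i^p=1$, costs only a multiple of $\int_M|u|^p\,dv_g$. Moreover, a piece that lives on a set carrying half of the mass of $|u|^p$ is counted with the factor $2^{-p/n}$.
\item[($\alpha.3$)] If $a=(a_1,\dots,a_n)$ is a coordinatewise median of $|u|^p$ in a small chart $z$, then the cutoffs $|z_j-a_j|^{2/p}$, taken on each side of $\{z_j=a_j\}$, all earn this factor. The resulting gain is quadratic in the distance to $a$, and it cancels the weight in ($\alpha.1$).
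\end{itemize}

Most of these devices are old. For $p=2$, the gradient estimate in ($\alpha.2$) comes from the IMS localization formula \cite{CFKS}. Partitions of unity reduce the sharp Sobolev inequality to small supports in \cite{HV,AL}, and they are used to glue almost sharp $L^2$-entropy bounds in, for example, \cite{HP}. The factor $2^{-p/n}$, and the idea of splitting according to the signs of coordinate functions, come from Aubin's improved Sobolev inequality under a balancing condition \cite{Au}. See \cite{FJWX,ZZ} for recent sharp forms of that inequality on the sphere; \cite{ZZ} also works with partitions satisfying $\sum\eta_i^p=1$. The step that we have not seen elsewhere is ($\alpha.3$). There the balancing is achieved for an arbitrary function by the choice of the center, and Aubin's gain is spent on the curvature error.

Section 2 contains ($\alpha.1$) and the lower bound for ${\cal A}_0(p,g)$. Sections 3 and 4 contain ($\alpha.2$) and ($\alpha.3$), and Section 5 concludes the proof.

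\bigskip

\n 1.4. {\bf Questions left aside.} Our argument does not identify the least admissible ${\cal B}$, and it says nothing about extremal functions. The condition $p\le2$ is essential to Lemma \ref{LG} and to the Lipschitz continuity of $|t|^{2/p}$ at $t=0$. This agrees with the conjecture in \cite{CM} that (b) fails for $p>2$ when the scalar curvature is positive at some point.

\section{Charts and best constants}

From now on, $p\in[1,2]$ is fixed, and $B(a,r)$ denotes a geodesic ball.

\bigskip

\n {\bf 2.1. The Euclidean inequality in a chart.} A classical change of one variable makes normal coordinates volume preserving.

\begin{lema}\label{LC}
There are $r_0,c_0>0$ with the following property. For each $a\in M$ there is a chart $y:B(a,r_0)\to\R^n$, with $y(a)=0$, in which $dv_g=dy$ and
\begin{equation}\label{chart}
\big(1+c_0\,d_g(\cdot,a)^2\big)^{-1}|\nabla_gu|^p\le|\nabla u|^p\le\big(1+c_0\,d_g(\cdot,a)^2\big)|\nabla_gu|^p ,
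\end{equation}
where $\nabla$ is the Euclidean gradient in the variable $y$.
\end{lema}

\n {\bf Proof of Lemma \ref{LC}.} Take $r_0$ below the injectivity radius, and let $x$ be normal coordinates at $a$, so that $|x|=d_g(\cdot,a)$. On $\{|x|<r_0\}$ we have $g_{ij}=\delta_{ij}+O(|x|^2)$ and $\partial_kg_{ij}=O(|x|)$, uniformly in $a$ because $M$ is compact. Hence $J=\sqrt{\det g}$ satisfies $J=1+O(|x|^2)$ and $\partial_kJ=O(|x|)$. Define
\[
y_1=\int_0^{x_1}J(s,x_2,\dots,x_n)\,ds,\qquad y_k=x_k\quad(2\le k\le n).
\]
The map $x\mapsto y$ is injective, since $y_1$ increases strictly with $x_1$, and its Jacobian determinant is $J>0$. So $y$ is a chart and $dy=J\,dx=dv_g$. Finally, $\partial y/\partial x=I+O(|x|^2)$, so the metric is still $\delta_{ij}+O(|x|^2)$ in the new chart. This gives (\ref{chart}), after decreasing $r_0$ if necessary.\bl

\bigskip

The chart $y$ preserves $L^p$ norms and entropies. Therefore (\ref{euc}) and (\ref{chart}) give, for every $a\in M$ and every Lipschitz function $u$ with compact support in $B(a,r_0)$,
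\begin{equation}\label{weight}
N(u)\le{\cal A}_0(p)\int_M\big(1+c_0\,d_g(\cdot,a)^2\big)|\nabla_gu|^p\,dv_g .
\end{equation}

\medskip

\n {\bf 2.2. The first constant cannot be lowered.} This is the usual scaling argument.

\begin{propo}\label{PL}
If $L({\cal A},{\cal B})$ holds, then ${\cal A}\ge{\cal A}_0(p)$.
\end{propo}

\n {\bf Proof of Proposition \ref{PL}.} Let $w\in W^{1,p}(\R^n)$ have compact support and $\|w\|_{L^p}=1$. In one of the charts of Lemma \ref{LC}, set $u_\varepsilon=\varepsilon^{-n/p}w(y/\varepsilon)$, extended by zero to $M$. For small $\varepsilon>0$, this function has $L^p$ norm one, its entropy is that of $w$ minus $n\log\varepsilon$, and
\[
\int_M|\nabla_gu_\varepsilon|^p\,dv_g=(1+o(1))\,\varepsilon^{-p}\int_{\R^n}|\nabla w|^p\,dy
\]
by (\ref{chart}). Applying $L({\cal A},{\cal B})$ to $u_\varepsilon$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{low}
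\exp\left(\frac pn\int_{\R^n}|w|^p\log|w|^p\,dy\right)\le{\cal A}\int_{\R^n}|\nabla w|^p\,dy .
\end{equation}
In particular ${\cal A}>0$.

Now let $w\in W^{1,p}(\R^n)$ be any function with $\|w\|_{L^p}=1$. If its entropy is $-\infty$, then (\ref{low}) is trivial. Otherwise $|w|^p\log|w|^p$ is integrable. Let $w_R=\chi(\cdot/R)\,w$, where $\chi\in C_0^\infty(\R^n)$, $0\le\chi\le1$ and $\chi=1$ near $0$. As $R\to\infty$, $w_R\to w$ in $W^{1,p}$. The entropies converge too, because $|w_R|^p\log|w_R|^p$ is dominated by $|w|^p\big(1+\big|\log|w|^p\big|\big)$. Applying (\ref{low}) to $w_R/\|w_R\|_{L^p}$, we obtain it for $w$ in the limit. By the definition of ${\cal A}_0(p)$, it follows that ${\cal A}\ge{\cal A}_0(p)$.\bl

\section{Splitting the entropy and the gradient}

In this section, $\Omega\subset M$ is open and $u\not\equiv0$ is a Lipschitz function with compact support in $\Omega$. We are given finitely many locally Lipschitz functions $\eta_i\ge0$ on $\Omega$ such that $\sum_i\eta_i^p=1$. The products $\eta_iu$ are extended by zero to $M$.

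\begin{lema}\label{LE}
Let $\theta_i=\int_{\{\eta_i>0\}}\rho_u\,dv_g\in[0,1]$. Then
\[
N(u)\le\sum_i\theta_i^{p/n}\,N(\eta_iu).
\]
\end{lema}

\n {\bf Proof of Lemma \ref{LE}.} We may assume that $\int_M|u|^p\,dv_g=1$, and we discard the indices for which $\eta_iu\equiv0$. Write
\[
\rho=|u|^p,\qquad m_i=\int_M|\eta_iu|^p\,dv_g,\qquad \rho_i=\frac{|\eta_iu|^p}{m_i},
\]
so that $\sum m_i=1$ and $\rho=\sum m_i\rho_i$. Since $\log t\le t-1$,
\[
\int_{\{\rho_i>0\}}\rho_i\log\frac{\rho}{\theta_i\rho_i}\,dv_g\le\int_{\{\rho_i>0\}}\Big(\frac{\rho}{\theta_i}-\rho_i\Big)dv_g=0 .
\]
Multiplying by $m_i$ and summing gives
\[
\int_M\rho\log\rho\,dv_g\le\sum_im_i\left(\log\theta_i+\int_M\rho_i\log\rho_i\,dv_g\right).
\]
By the convexity of the exponential,
\[
N(u)\le\sum_im_i\,\theta_i^{p/n}\exp\left(\frac pn\int_M\rho_i\log\rho_i\,dv_g\right)=\sum_i\theta_i^{p/n}N(\eta_iu).
\]
\bl

\begin{lema}\label{LG}
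Almost everywhere in $\Omega$,
\[
\sum_i|\nabla_g(\eta_iu)|^p\le|\nabla_gu|^p+6\,|u|^p\sum_i|\nabla_g\eta_i|^p .
\]
\end{lema}

\n {\bf Proof of Lemma \ref{LG}.} For vectors $X,Y$ in a Euclidean space, with $|X|^{p-2}X$ read as $0$ when $X=0$, we have
\begin{equation}\label{vec}
|X+Y|^p\le|X|^p+p|X|^{p-2}\langle X,Y\rangle+6|Y|^p .
\end{equation}
Indeed, if $|X|\le|Y|$, the left side is at most $4|Y|^p$ and the middle term is at least $-2|Y|^p$. If $|Y|<|X|$, the concavity of $t\mapsto t^{p/2}$ gives
\[
|X+Y|^p\le|X|^p+\frac p2|X|^{p-2}\big(2\langle X,Y\rangle+|Y|^2\big),
\]
and $|X|^{p-2}|Y|^2\le|Y|^p$.

Apply (\ref{vec}) with $X=\eta_i\nabla_gu$ and $Y=u\nabla_g\eta_i$, and sum over $i$. The first terms add up to $|\nabla_gu|^p$. The middle terms equal $u|\nabla_gu|^{p-2}\langle\nabla_gu,\nabla_g(\eta_i^p)\rangle$ almost everywhere, so they add up to zero.\bl

\section{The sharp inequality on small cubes}

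\begin{propo}\label{PC}
Every point of $M$ has an open neighborhood $Q$, and a constant ${\cal B}_Q$, such that
\[
N(u)\le{\cal A}_0(p)\int_M|\nabla_gu|^p\,dv_g+{\cal B}_Q\int_M|u|^p\,dv_g
\]
for all Lipschitz functions $u$ with compact support in $Q$.
\end{propo}

\n {\bf Proof of Proposition \ref{PC}.} With $r_0$ and $c_0$ as in Lemma \ref{LC}, set
\[
\kappa=2^{-p/n}<1,\qquad K=\frac{8c_0}{1-\kappa}.
\]
Let $z=(z_1,\dots,z_n)$ be normal coordinates at the given point, and let $Q=\{\max_j|z_j|<\delta\}$. We fix $\delta>0$ so small that $4\sqrt n\,\delta\le r_0$, $8nK\delta^2\le1$, and
\[
|\nabla_gz_j|\le2,\qquad d_g(x,x')\le2|z(x)-z(x')|\qquad\mbox{on }Q .
\]

Let $u\not\equiv0$ be Lipschitz with compact support in $Q$. For each $j$, the integral of $\rho_u$ over $\{z_j<t\}$ goes continuously from $0$ to $1$ as $t$ goes from $-\delta$ to $\delta$. So there is $a_j\in(-\delta,\delta)$ with
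\begin{equation}\label{median}
\int_{\{z_j<a_j\}}\rho_u\,dv_g=\int_{\{z_j>a_j\}}\rho_u\,dv_g=\frac12 .
\end{equation}
Let $a\in Q$ be the point with coordinates $a_1,\dots,a_n$, and put $r=|z-z(a)|$. Since $r<2\sqrt n\,\delta$, we have
\begin{equation}\label{small}
d_g(\cdot,a)\le2r<r_0\qquad\mbox{and}\qquad Kr^2\le\tfrac12\qquad\mbox{on }Q .
\end{equation}
With $t_+=\max\{t,0\}$, define nonnegative functions $\eta_0,\dots,\eta_{2n}$ on $Q$ by
\[
\eta_0^p=1-Kr^2,\qquad\eta_j^p=K(z_j-a_j)_+^2,\qquad\eta_{n+j}^p=K(a_j-z_j)_+^2\qquad(1\le j\le n).
\]
Then $\sum_{i\ge1}\eta_i^p=Kr^2$ and $\sum_{i\ge0}\eta_i^p=1$. Because $2/p\ge1$ and $\eta_0^p\ge\frac12$, these functions are Lipschitz, uniformly with respect to $a\in Q$. Thus
\[
\sum_{i\ge0}|\nabla_g\eta_i|^p\le\Lambda
\]
for a constant $\Lambda$ independent of $u$.

By (\ref{median}), Lemma \ref{LE} applies with $\theta_0=1$ and $\theta_i=\frac12$ for $i\ge1$. Estimating each piece by (\ref{weight}) at the point $a$, and using (\ref{small}), we find
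\begin{equation}\label{NG}
N(u)\le N(\eta_0u)+\kappa\sum_{i\ge1}N(\eta_iu)\le{\cal A}_0(p)\int_Q(1+4c_0r^2)\,G\,dv_g ,
\end{equation}
where
\[
G=\sum_{i\ge0}|\nabla_g(\eta_iu)|^p-(1-\kappa)\sum_{i\ge1}|\nabla_g(\eta_iu)|^p .
\]
By Lemma \ref{LG}, the first sum is at most $|\nabla_gu|^p+6\Lambda|u|^p$. For the second, the inequality $|X+Y|^p\ge\frac12|X|^p-|Y|^p$ gives
\[
\sum_{i\ge1}|\nabla_g(\eta_iu)|^p\ge\tfrac12Kr^2|\nabla_gu|^p-\Lambda|u|^p .
\]
Since $\frac12(1-\kappa)K=4c_0$, it follows that
\[
G\le(1-4c_0r^2)|\nabla_gu|^p+7\Lambda|u|^p .
\]
Finally, $(1+4c_0r^2)(1-4c_0r^2)\le1$, and $4c_0r^2\le\frac14$ by (\ref{small}). Hence
\[
(1+4c_0r^2)\,G\le|\nabla_gu|^p+9\Lambda|u|^p ,
\]
and (\ref{NG}) yields the proposition with ${\cal B}_Q=9\Lambda{\cal A}_0(p)$.\bl

\section{Reaching the global inequality}

\n {\bf Proof of Theorem \ref{MT}.} Cover $M$ by finitely many sets $Q_k$ given by Proposition \ref{PC}. Choose nonnegative functions $\phi_k\in C_0^\infty(Q_k)$ with no common zero, and put
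\[
\chi_k=\phi_k\Big(\sum_l\phi_l^p\Big)^{-1/p}.
\]
These functions are Lipschitz and $\sum_k\chi_k^p=1$. For $u\in C^\infty(M)$, we apply in turn Lemma \ref{LE} (with $\Omega=M$ and $\theta_k\le1$), Proposition \ref{PC} and Lemma \ref{LG}:
\begin{align*}
N(u)\le\sum_kN(\chi_ku)&\le{\cal A}_0(p)\int_M\sum_k|\nabla_g(\chi_ku)|^p\,dv_g+\max_k{\cal B}_{Q_k}\int_M|u|^p\,dv_g\\
&\le{\cal A}_0(p)\int_M|\nabla_gu|^p\,dv_g+{\cal B}\int_M|u|^p\,dv_g ,
\end{align*}
where ${\cal B}=\max_k{\cal B}_{Q_k}+6{\cal A}_0(p)\big\|\sum_k|\nabla_g\chi_k|^p\big\|_{L^\infty(M)}$. This is $L({\cal A}_0(p),{\cal B})$ for smooth functions.

Any $u\in H^{1,p}(M)$ with $\|u\|_{L^p(M)}=1$ is the limit, in $H^{1,p}(M)$ and almost everywhere, of smooth functions with $L^p$ norm one. Since $t\log t\ge-1/e$ and $M$ has finite volume, Fatou's lemma carries the inequality over to $u$.

So $L({\cal A}_0(p),{\cal B})$ holds, and ${\cal A}_0(p,g)\le{\cal A}_0(p)$. Proposition \ref{PL} gives the opposite inequality. This proves both (a) and (b).\bl

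\bigskip

\n {\bf Remark.} For $1\le p\le2$ and $p<n$, the same argument proves the sharp Sobolev inequality on $M$, and so recovers the theorems of \cite{HV,Dr,AL} on compact manifolds in this range. With $p^*=\frac{np}{n-p}$, take $N(u)=\|u\|_{L^{p^*}}^p$ and $\rho_u=|u|^{p^*}/\int_M|u|^{p^*}dv_g$. Then (\ref{weight}) holds with the best constant of the Euclidean inequality $\|w\|_{L^{p^*}}^p\le A\|\nabla w\|_{L^p}^p$ in place of ${\cal A}_0(p)$. Lemma \ref{LE} becomes H\"older's inequality: if $\|u\|_{L^{p^*}}=1$, then
\[
1=\sum_i\int_{\{\eta_i>0\}}|\eta_iu|^p|u|^{p^*-p}\,dv_g\le\sum_i\theta_i^{p/n}\|\eta_iu\|_{L^{p^*}}^p .
\]
Section 4 and the gluing above use no other property of $N$.

\end{document}
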